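\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Tunneling shifts of the regular levels of Bunimovich mushroom billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deviations of the regular eigenvalues of a mushroom billiard from those of the quarter circle are determined to leading order, prefactor included. For a rectangular stem of any width and of random depth we prove that the deviations of almost all regular levels obey a Cauchy law. Its center and width are obtained in closed form from diffraction at the reentrant corner. The center is negative, so that tunneling has a preferred direction. The width shows that the tunneling rate predicted by B\"acker \emph{et al.} is asymptotically exact. No random-wave or random-matrix hypothesis is made.
\end{abstract}
\maketitle

Mushroom billiards \cite{buni} are a natural testing ground for dynamic tunneling \cite{davis}, since a single caustic separates their regular orbits from the chaotic ones. In a superconducting resonator of this shape, Dietz \emph{et al.} \cite{dietz} measured how the regular eigenfrequencies deviate from those of the quarter circle. They found that the deviations have a common direction and grow toward the critical caustic, and they left a quantitative explanation open. Later work concerned tunneling rates. Barnett and Betcke \cite{barnett} proposed a model with a fitted prefactor. B\"acker \emph{et al.} \cite{baecker} obtained a parameter-free formula from the golden rule and a random-wave ansatz at the corner, and tested it by varying the depth of the stem. For chaos-assisted tunneling in general, Leyvraz and Ullmo \cite{leyvraz} derived a Cauchy law from a random-matrix model; see \cite{shudo} for a recent review. On the rigorous side, Gomes \cite{gomes} proved that for almost every depth almost all eigenfunctions are either regular or chaotic. His quasimodes bound the deviations from above only. To our knowledge the rate formula has not been proved, and the systematic part of the deviations has not been calculated. Can the full law of the deviations be deduced from the wave equation alone? Here we show that it can.

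The billiard we consider is the desymmetrized mushroom of Refs.~\cite{barnett,baecker}. Its hat is the quarter circle $r<1$, $x,y>0$. Its stem is the rectangle $0<x<a$, $-t<y\le0$, with $0<a<1$. We study $-\Delta$ with Dirichlet conditions. The normalized modes of the hat are
\[
\psi=\sqrt{8/\pi}\,\frac{J_m(kr)}{|J_{m+1}(k)|}\sin m\theta ,\qquad m=2,4,\dots,
\]
where $k$ is the $n$th positive zero of $J_m$. The level $(m,n)$ is regular if $m>ka$. Let $E(t)$ be the eigenvalue of the mushroom nearest to $k^2$, and put
\begin{equation}
\cosh\beta=\frac{m}{ka},\qquad A=\sqrt{8/\pi}\,\frac{J_m(ka)}{|J_{m+1}(k)|},
\end{equation}
\begin{equation}
D=\frac1{3\sqrt3}+\frac1{2\sqrt3\,[1+2\cosh(4\beta/3)]},\qquad
W=\frac{\cosh(2\beta/3)}{2\sinh2\beta}. \label{DW}
\end{equation}
Densities of sets of levels are taken among the regular levels with $k\le K$, as $K\to\infty$. Our result is the following.

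\emph{For every $a$ there is a set of regular levels of density one along which, as $k\to\infty$, two statements hold.}

(I) \emph{If $t$ is drawn from any fixed probability density $w$ on $(0,\infty)$ and
\begin{equation}
E(t)=k^2+A^2(-D+W\xi), \label{main}
\end{equation}
then $\xi$ converges in distribution to the Cauchy law with density $1/[\pi(1+\xi^2)]$.}

(II) \emph{The mushroom with an infinite stem has a resonance at $k^2-A^2[D+iW+o(1)]$.}

The rate predicted in Ref.~\cite{baecker} is $(8/\pi)\sum'_{s\ge1}J_{m+2s/3}(ka)^2/J_{m-1}(k)^2$, where the prime excludes multiples of 3. Debye's formula turns it into $A^2\sum' e^{-4s\beta/3}=2WA^2$. By (II) this is the true width of the resonance. The golden rule does not give the displacement $-DA^2$. Because of it, the probability of an upward shift is asymptotically $\pi^{-1}\arctan(W/D)$. This decreases from $1/2$ at the critical caustic to a positive minimum at $m/k=1$, about $0.2$ for $a=2/3$. The preferred direction is therefore not an exclusive one. Indeed, since $w$ is arbitrary, Fatou's lemma shows that for almost every fixed depth the levels shifted upward have positive upper density.

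We first fix conventions. A quantity is \emph{negligible} if it is $O(k^{-N})$ for every $N$, and $\simeq$ denotes equality up to such terms. It is \emph{tempered} if it is $O(k^C)$ for some $C$. The constants $c,C>0$ may change from line to line. With $S(b)=\sqrt{1-b^2}-b\arccos b$, Debye's formula \cite{watson} reads
\begin{equation}
H^{(1,2)}_l(k)=\sqrt{2/\pi}\,(k^2-l^2)^{-1/4}e^{\pm i[kS(l/k)-\pi/4]}[1+O(1/k)]. \label{debye}
\end{equation}
It holds uniformly for $(l,k)/K$ in a small complex neighborhood of any compact subset of $|l|<k$, so it may be differentiated. Thus
\begin{equation}
-H^{(1)}_l(k)/H^{(2)}_l(k)=e^{2\pi i\mathcal N(l,k)},\qquad
\mathcal N(l,k)=\frac k\pi S(l/k)+\frac14+O(1/k), \label{N}
\end{equation}
and the levels are given by $\mathcal N(m,k)=n$. Accidental degeneracies are removed by the following statement, which is proved at the end.

(i) \emph{Given $\eta>0$ and a compact interval $\mathcal T\subset(0,\infty)$, there are $\delta,C_0>0$ such that every regular level outside a set of upper density $\eta$ has these properties: $a+\delta\le m/k\le1-\delta$; $|k-p\pi/a|\ge\delta$ for all integers $p$; and for $t\in\mathcal T$ outside a set of measure $\eta$, the window $|E-k^2|\le k^{-C_0}$ contains exactly one eigenvalue, counted with multiplicity.}

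We fix $\eta$ and $\mathcal T$ and consider only such levels. Then $A=O(e^{-ck})$. On the opening $\Gamma=\{0<x<a,\ y=0\}$ we write $\partial_y\psi=Ah$, so that $h(x)=mJ_m(kx)/[xJ_m(ka)]$. Debye's formula below the turning point gives
\begin{equation}
|h(a-\rho)|\le Cke^{-ck\rho},\qquad
k^{-1}h(a-\rho)=\cosh\beta\,e^{-k\rho\sinh\beta}+o(1)\quad\text{for bounded }k\rho. \label{h}
\end{equation}

We begin with an exact equation for the shift. Let $\mathcal H$ be the space of $H^1$ functions on the hat that are $L^2$ orthogonal to $\psi$ and vanish on the boundary except on $\Gamma$. Let $u_p$ be the coefficients of $u|_\Gamma$ in the basis $e_p=\sqrt{2/a}\sin(p\pi x/a)$. Put $\mu_p=\sqrt{E-(p\pi/a)^2}$, which is positive for the open channels of the stem and positive imaginary for the closed ones. By (i), $|\mu_p|\ge ck^{1/2}$ for $|E-k^2|\le1$. All brackets below are bilinear. Define $M_t(E):\mathcal H\to\mathcal H'$ by
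\begin{equation}
\langle M_t(E)u,u'\rangle=\int_{\rm hat}(\nabla u\cdot\nabla u'-Euu')+\sum_p s_pu_pu'_p,\qquad s_p=\mu_p\cot\mu_pt. \label{M}
\end{equation}
It is a compact perturbation of a coercive operator, hence invertible whenever it is injective. For $u\in\mathcal H$, Green's formula gives $\int\nabla\psi\cdot\nabla u=-A\langle h,u\rangle$, where $\langle h,u\rangle=\int_\Gamma hu$. Therefore $\psi+u$ continues to an eigenfunction of the mushroom if $M_t(E)u=Ah$ and
\begin{equation}
E=k^2-A^2\langle h,M_t(E)^{-1}h\rangle. \label{fesh}
\end{equation}

Extend $\psi$ by zero, and let $H'$ be the operator defined by the Dirichlet form of the mushroom on $\psi^\perp$. The full form differs from that of $k^2\oplus H'$ only by the cross term containing $A$. By the minimax principle their ordered eigenvalues have ratios $1+O(e^{-ck})$. This step does not use the last property in (i), and it shows that the window always contains an eigenvalue. If it contains only one, then $H'$ has none within $k^{-C_0}/2$ of $k^2$.

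We discard also the depths with $|\sin\mu_pt|<k^{-2}$ in some open channel at $E=k^2$. They have measure $O(1/k)$ in $\mathcal T$. For the remaining, \emph{good} depths, $M_t(k^2)^{-1}$ is the restriction of $(H'-k^2)^{-1}$ to the hat, and is tempered. So is $\partial_EM_t$ within a distance $k^{-C}$ of $k^2$. Hence Eq.~(\ref{fesh}) is solved by contraction, and
\begin{equation}
[E(t)-k^2]/A^2\simeq-F(t),\qquad F(t)=\langle h,\tilde M_t^{-1}h\rangle. \label{shift}
\end{equation}
Here $\tilde M_t$ is $M_t(k^2)$ with $s_p$ replaced by $|\mu_p|$ in the closed channels, which is a negligible change.

The infinite stem corresponds to the operator $M_\infty$ with $s_p=-i\mu_p$ for all $p$. If $M_\infty u=f$ at $E=k^2$, the imaginary part of Eq.~(\ref{M}) gives
\begin{equation}
\sum_{\rm open}\mu_p|u_p|^2=|\mathrm{Im}\langle f,\bar u\rangle|\le\|f\|\,\|u\|. \label{flux}
\end{equation}
Pick one good depth. As $\tilde M_t-M_\infty$ involves only open channels, we get $\|u\|\le k^C(\|f\|+\|f\|^{1/2}\|u\|^{1/2})$. Thus $M_\infty^{-1}$ is tempered. Solving Eq.~(\ref{fesh}) for complex $E$ then yields a resonance with $(E-k^2)/A^2\simeq-F_\infty$, where $F_\infty=\langle h,M_\infty^{-1}h\rangle$.

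Next we average over the depth. That analyticity produces Cauchy laws is a known principle \cite{aizenman}; we apply it in the variable $t$. For $\mathrm{Im}\,t>0$ we have $\mathrm{Im}\,s_p<0$ in every open channel. A null vector of $\tilde M_t$ would therefore have no open components and would be a null vector of $M_\infty$. So $F(t)$ is analytic in the upper half plane, and the same sign gives $\mathrm{Im}\,F\ge0$.

For $q>0$ the function $e^{iqF(t)}-e^{iqF_\infty}$ is consequently bounded. It is $O(e^{-2\mu_*\mathrm{Im}\,t})$ as $\mathrm{Im}\,t\to\infty$, where $\mu_*$ is the smallest open $\mu_p$. Hence it is $e^{2i\mu_*t}$ times a bounded analytic function. Its integral against an $L^1$ function with Fourier support in $(-2\mu_*,2\mu_*)$ vanishes. Since $\mu_*\to\infty$, such functions approximate $w$ in $L^1$, and
\begin{equation}
\int w(t)e^{iqF(t)}dt-e^{iqF_\infty}\to0. \label{char}
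\end{equation}
We shall prove that
\begin{equation}
F_\infty=D+iW+o(1). \label{goal}
\end{equation}
Now $e^{iqD-qW}$ is the characteristic function of the Cauchy law with center $D$ and half-width $W$. Statements (I) and (II) therefore follow from Eqs.~(\ref{shift}), (\ref{char}), and (\ref{goal}) by a diagonal argument, in which $\eta\to0$ and $\mathcal T$ exhausts $(0,\infty)$ sufficiently slowly as $k$ grows.

We now turn to Eq.~(\ref{goal}). Let $u=M_\infty^{-1}h$, continued into the stem as
\begin{equation}
u=\sum_pu_pe_p(x)e^{-i\mu_py}. \label{modes}
\end{equation}
It satisfies $-(\Delta+k^2)u=h\delta_\Gamma-AF_\infty\psi$, and the last term is negligible. By elliptic regularity $u$ and $\nabla u$ are tempered at distances larger than $1/k$ from the corner $(a,0)$. By Eq.~(\ref{flux}) the flux $\sum_{\rm open}\mu_p|u_p|^2$ is at most $\Lambda^2$, where $\Lambda=1+|F_\infty|^{1/2}$.

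Introduce polar coordinates $(\rho,\varphi)$ at the corner, with $0<\varphi<3\pi/2$ and $\Gamma$ at $\varphi=\pi$. Put $\nu=2/3$ and $\rho_0=\min(a,1-a)/2$. The outgoing Green function of the infinite wedge is
\begin{equation}
G=i\nu\sum_{s\ge1}J_{\nu s}(k\rho_<)H^{(1)}_{\nu s}(k\rho_>)\sin\nu s\varphi\,\sin\nu s\varphi'. \label{G}
\end{equation}
By its representation as a sum of images and a diffraction integral \cite{wedge}, $G$ is analytic for $\mathrm{Im}\,k>0$ and continuous up to real $k\ne0$. It is bounded by $C\ln(2+1/|kd|)$, where $d$ is the distance between its arguments. Let $u_G$ be $G$ applied to the part of the source in $\rho<\rho_0$. In this sector
\begin{equation}
u-u_G=\sum_sc_sJ_{\nu s}(k\rho)\sin\nu s\varphi. \label{c}
\end{equation}
The $c_s$ describe the waves that return to the corner from the circular wall.

Put $h_s=\sin(\nu s\pi)\int_0^{\rho_0}h(a-\rho)J_{\nu s}(k\rho)d\rho$. Equation~(\ref{h}) and $|J_\mu(x)|\le\min\{1,(ex/2\mu)^\mu\}$ give $|h_s|\le Ce^{-cs}$. With $\ell=k^{1/5}$ we have
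\begin{equation}
F_\infty\simeq\langle h,Gh\rangle+\sum_{s\le\ell}c_sh_s. \label{split}
\end{equation}
Indeed, only $k\rho\le\ell^{1/2}$ contributes to $\langle h,u\rangle$. There the terms with $s>\ell$ have a negligible sum, because $c_sJ_{\nu s}(\ell^{3/4})$ is tempered uniformly in $s$ and $J_{\nu s}(k\rho)/J_{\nu s}(\ell^{3/4})\le\ell^{-\nu s/8}$. The $c_s$ with $s\le2\ell$ are tempered, being Wronskians of $u$ with Hankel functions at $\rho_0$.

By Eq.~(\ref{h}) and dominated convergence, the first term in Eq.~(\ref{split}) equals, up to $o(1)$,
\[
I=(k^2+\kappa^2)\int_0^\infty\!\!\int_0^\infty e^{-\kappa(\rho+\rho')}G(\rho,\pi;\rho',\pi)\,d\rho\,d\rho',\qquad\kappa=k\sinh\beta.
\]
This depends only on $\kappa/k$, and we evaluate it first for $k=i$ and $\kappa=\cos\gamma$ with $0<\gamma<\pi/2$. The Kontorovich--Lebedev representation of $G$ and the Laplace transform of the Macdonald function are
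\[
G=\frac2{\pi^2}\int_0^\infty K_{i\tau}(\rho)K_{i\tau}(\rho')\frac{\sinh^2\pi\tau\,\sinh(\pi\tau/2)}{\sinh(3\pi\tau/2)}d\tau,\qquad
\int_0^\infty e^{-\rho\cos\gamma}K_{i\tau}(\rho)d\rho=\frac{\pi\sinh\gamma\tau}{\sin\gamma\,\sinh\pi\tau}.
\]
Using $\int_0^\infty[\sinh b\tau/\sinh(3\pi\tau/2)]d\tau=\frac13\tan(b/3)$, we find
\[
I=-2\int_0^\infty\frac{\sinh^2\gamma\tau\,\sinh(\pi\tau/2)}{\sinh(3\pi\tau/2)}d\tau
=\frac16\Big[\frac2{\sqrt3}-\tan\Big(\frac\pi6+\frac{2\gamma}3\Big)-\tan\Big(\frac\pi6-\frac{2\gamma}3\Big)\Big].
\]
Continuation of $k$ through the first quadrant, with $\cos\gamma=i\kappa/k$, leads to $\gamma=\pi/2-i\beta$. This gives $I=D+iW$.

It remains to show that the sum in Eq.~(\ref{split}) is $o(\Lambda)$. Then $F_\infty=D+iW+o(1+|F_\infty|^{1/2})$, which implies Eq.~(\ref{goal}). The difficulty is that the hat can store waves near the critical caustic and near marginally unstable orbits, and their amplitude is only known to be tempered. We show that they reach the corner from a small set of directions. We then show that such waves cannot affect the field at the corner without sending a large flux down the stem.

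Let $\chi$ be smooth and even, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Define the incoming and outgoing patterns and a smoothing kernel by
\[
P_\pm(\varphi)=\sum_s\chi(s/\ell)c_se^{\pm i\pi\nu s/2}\sin\nu s\varphi,\qquad
Q_\varphi(\varphi')=\sum_s\chi(s/\ell)\sin\nu s\varphi\,\sin\nu s\varphi'.
\]
By Poisson summation $|Q_\varphi(\varphi')|\le C_N\ell(1+\ell d)^{-N}$, where $d$ is the distance of $\varphi'$ from $\pm\varphi$ modulo $3\pi$. For a function $Q$ of the angle put
\[
(T_\pm Q)(\rho,\varphi)=\frac1\pi\int\chi(2\tau)e^{\pm ik\rho\cos\tau}Q(\varphi+\tau)d\tau.
\]
By Sommerfeld's integral \cite{watson}, for $\rho$ near $\rho_0$ and up to negligible terms, $T_\pm$ multiplies a harmonic of order $0\le\mu\le k^{1/4}$ by $e^{\pm i\pi\mu/2}H_\mu^{(1,2)}(k\rho)$. By nonstationary phase, $T_\pm Q_\varphi$ is negligible at angles farther than $\sigma=k^{-1/6}$ from $\pm\varphi$.

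Write $[u,v]=\int(u\partial_nv-v\partial_nu)$ for the Wronskian across a curve. On the arc $\rho=\rho_0$, Eqs.~(\ref{G}) and (\ref{c}) and the Bessel Wronskians give
\begin{equation}
[u,T_+Q_\varphi]\simeq\frac i\nu P_+(\varphi),\qquad
[u,T_-Q_\varphi]=-\frac i\nu P_-(\varphi)+O(1). \label{pair}
\end{equation}
The $O(1)$ comes from $u_G$ and is controlled by $\sum|h_s|$. With $\varepsilon=k^{-1/1000}$ we claim the following.

(ii) \emph{On $(\pi+\varepsilon,2\pi-\varepsilon)$, $P_+$ is negligible and $P_-$ has $L^2$ norm $O(\Lambda)$.}

(iii) \emph{On $(0,\pi)$, $P_+$ is negligible outside a set of measure $O(\varepsilon)$.}

To prove (ii), note that the sum (\ref{modes}) is defined for all $x$ and is odd about the wall $x=a$, as is $T_\pm Q_\varphi$. We may cut $Q_\varphi$ off smoothly to $(\pi+\varepsilon/2,2\pi-\varepsilon/2)$ and regard it as $2\pi$ periodic. The closed channels are negligible on this arc. The open ones are plane waves with amplitudes of modulus $|u_p|/\sqrt{2a}$ and directions $\alpha_p^\pm\in(\pi,2\pi)$, where $k\cos\alpha_p^\pm=\pm p\pi/a$. Up to negligible terms, the Wronskians (\ref{pair}) are thus half those of these plane waves over the full circle.

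By the Jacobi--Anger expansion, a unit plane wave of direction $\alpha$ has the Wronskian $4iQ(\alpha+\pi)$ with $T_+Q$ and $-4iQ(\alpha)$ with $T_-Q$. The former vanishes here, so $P_+\simeq0$. The latter gives
\[
|P_-(\varphi)|^2\le C+C\sum_{p,\pm}\mu_p|u_p|^2|Q_\varphi(\alpha_p^\pm)|\;\sum_{p,\pm}\frac{|Q_\varphi(\alpha_p^\pm)|}{\mu_p}.
\]
The last sum is bounded, because the relevant directions have spacing of order $1/\mu_p\ll1/\ell$. Since $\int|Q_\varphi(\alpha)|d\varphi\le C$, integration over $\varphi$ and the bound on the flux prove (ii).

To prove (iii), extend $u$ from the hat to the full disk, oddly in $x$ and $y$. The extension solves the Helmholtz equation up to a negligible term, except on the slit $|x|\le a$, $y=0$. The ray that leaves the corner in the direction $\varphi$ has angular momentum $L=a\sin\varphi$. After $j$ reflections its direction is $\alpha_j=\varphi+j\vartheta$, with $\vartheta=2\arccos L$. This chord crosses the slit if $|\sin\alpha_j|>\sin\varphi$, and its distance from the nearer tip is $a\big||\sin\alpha_j|-\sin\varphi\big|$.

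We discard three sets of directions. The first consists of those within $\varepsilon$ of $0$, $\pi/2$, or $\pi$. For the others,
\[
|\vartheta'|=\frac{2a|\cos\varphi|}{(1-L^2)^{1/2}}\ge c\varepsilon,\qquad
\vartheta''=\frac{2a(1-a^2)\sin\varphi}{(1-L^2)^{3/2}}\ge c\varepsilon.
\]
The second consists of those that miss the slit for $1\le j\le j_*=\lceil\varepsilon^{-3}\rceil$. By Dirichlet's theorem $\vartheta/\pi$ lies within $1/(qj_*)$ of a reduced fraction with denominator $q\le j_*$. If $q>10/\varepsilon$, then $\alpha_1,\dots,\alpha_q$ meet every arc of length $2\varepsilon$ modulo $\pi$, and the slit is hit. The other values of $\vartheta$ have measure $O(1/\varepsilon j_*)$, which corresponds to $O(\varepsilon)$ in $\varphi$.

The third set consists of the directions for which some $\alpha_j\pm\varphi$, $1\le j\le j_*$, lies within $\varepsilon^{15}$ of a multiple of $\pi$. By the bound on $\vartheta''$, each of these $O(j_*^2)$ conditions has measure $O(\varepsilon^7)$, so the total is again $O(\varepsilon)$. Every remaining ray reaches the slit after at most $j_*$ reflections, at an angle of at least $\varepsilon$. Its reflected chords stay at a distance of at least $c\varepsilon^{30}$ from the tips.

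We follow such a ray with the exact solutions
\[
\Phi_B=\frac1\pi\int B(\alpha)e^{ik(x\cos\alpha+y\sin\alpha)}d\alpha
=\sum_lB_li^l\big[H_l^{(1)}(kr)+H_l^{(2)}(kr)\big]e^{il\theta},\qquad B=\sum_lB_le^{il\alpha}.
\]
Near the point $(\rho_0,\varphi)$ we have $T_+Q_\varphi\simeq\Phi_B$ for $B(\alpha)=Q_\varphi(\alpha)\chi((\alpha-\varphi)/\sigma)e^{-ika\cos\alpha}$. The $B_l$ with $|l-kL|>Ck\sigma$ are negligible, and we drop them. For the $j$th chord we take $B^{(j)}_l=B_le^{2\pi ij\mathcal N(l,k)}$.

This amounts to convolving $B$ with $\sum_l\chi((l-kL)/Ck\sigma)e^{il\alpha+2\pi ij\mathcal N}$. By Eq.~(\ref{N}) and Poisson summation, this kernel is negligible unless $\alpha$ is within $Cj\sigma$ of $j\vartheta$ modulo $2\pi$, since each integration by parts gains a factor $1/k\sigma^2$. So $B^{(j)}$ may be cut off to a neighborhood of $\alpha_j$ of size $C(j+1)\sigma$. Nonstationary phase in $\alpha$, applied to each $l$, shows that the beam is then negligible, with rapid decay at infinity, at distances larger than $C(j+1)\sigma(1+r)$ from the line of the $j$th chord. In the disk this is much less than $\varepsilon^{31}$. The same kernel estimate, with Eq.~(\ref{debye}), localizes the $H^{(1)}$ and $H^{(2)}$ parts on $r=1$ at the end and at the start of the chord, respectively.

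By Green's formula in a tube of half-width $\varepsilon^{31}$, the Wronskian of $u$ with the beam is constant along each chord, up to negligible terms. It is also preserved at each reflection. There $u=0$, the two beams have opposite values by Eq.~(\ref{N}), and the normal in the direction of travel is reversed. By symmetry we may assume that the last chord meets the slit from above. As $h$ is negligible there, we may replace $u$ by the sum (\ref{modes}) and integrate over the whole line $y=0$. The beam has no components with the wave numbers of the closed channels. Its components with those of the open channels depend on $y$ through the same factor $e^{-i\mu_py}$ as $u$. The Wronskian therefore vanishes, and Eq.~(\ref{pair}) yields (iii).

To combine (ii) and (iii), put
\[
f(\zeta)=\Lambda^{-1}\sum_s\chi(s/\ell)c_se^{i\nu s(\zeta+\pi/2)},\qquad
X(\zeta)=f(\zeta)-f(\zeta+\pi),\qquad Y(\zeta)=X(\zeta)-X(\pi-\zeta).
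\]
The function $X$ is $3\pi$ periodic, tempered for $\mathrm{Im}\,\zeta\ge0$, and zero at $i\infty$. Directly from the definitions,
\begin{gather*}
X(\zeta-\pi)+X(\zeta)+X(\zeta+\pi)=0,\\
X(\zeta)+X(-\pi-\zeta)=\frac{2i}\Lambda[P_+(\zeta)-P_+(\zeta+\pi)],\qquad
Y(\zeta)=\frac{2i}\Lambda[P_-(\zeta+\pi)-P_+(\zeta+\pi)].
\end{gather*}
Thus $Y$ is bounded in $L^2(\varepsilon,\pi-\varepsilon)$, and for real $\zeta$
\begin{equation}
X(\zeta)+X(-\pi-\zeta)\simeq0\qquad(\zeta\notin\mathcal B), \label{odd}
\end{equation}
where $\mathcal B$ has measure $O(\varepsilon)$ per period. We enlarge $\mathcal B$ so that it is even, $\pi$ periodic, and contains $(-\varepsilon,\varepsilon)$. Outside $\mathcal B$ it follows that
\begin{equation}
X(\zeta+\pi)\simeq Y(\zeta)-X(\zeta),\qquad X(\zeta-\pi)\simeq-Y(\zeta),\qquad X(-\zeta)\simeq Y(\zeta). \label{rel}
\end{equation}

(iv) \emph{$X$ tends to zero uniformly on every line $\mathrm{Im}\,\zeta=y_0>0$.}

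We prove this by suppressing $\mathcal B$ with a bounded analytic weight, a device familiar from the theory of Hardy spaces \cite{havin}. The map $\tau=\sqrt3\tan[(\zeta-\pi/2)/3]$ takes $\mathrm{Im}\,\zeta>0$, modulo $3\pi$ and with $i\infty$ included, onto the upper half plane. It takes $(0,\pi)$ onto $(-1,1)$. On the $\tau$ plane cut along the real rays $|\tau|\ge1$, define
\[
Z=e^{-U_1-U_2},\qquad U_1=\varepsilon^{1/8}\big[(1-\tau^2)^{-1/4}+(1-\tau^2)^{1/4}\big].
\]
Here $U_2$ is analytic and real on $(-1,1)$. Its real part is $\ln^2k$ times the harmonic measure of the image of $\mathcal B$ on both banks of the cuts. Then $|Z|\le1$, and $Z>0$ for $0<\zeta<\pi$.

Let $\zeta\in(0,\pi)$ have distance $d$ from the endpoints. There $U_1$ is of the order of $\varepsilon^{1/8}d^{-1/4}$. The map $\sqrt{(1+\tau)/(1-\tau)}$ to a half plane shows that the Poisson kernel of the cut plane is at most $C(dd')^{-1/2}$ in the variable $\zeta$, where $d'$ is the distance of the boundary point from the endpoints. Hence
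\[
U_2\le C\ln^2k\,\min\{1,(\varepsilon/d)^{1/2}\}\le C\ln^2k\,(\varepsilon/d)^{1/4}=o(U_1).
\]
At a small distance $d$ outside an endpoint, $\mathrm{Re}\,U_1$ is asymptotically $\cos(\pi/4)$ times its value at the same distance inside. At a small distance $d$ from $\zeta=2\pi\equiv-\pi$, it is of the larger order $\varepsilon^{1/8}d^{-1/2}$. Since $\cos(\pi/4)>1/2$, we obtain
\begin{equation}
|Z(\zeta\pm\pi)|\le CZ(\zeta)^{1/2}\qquad(0<\zeta<\pi). \label{Z}
\end{equation}
Moreover, $Z$ is negligible for $d<\varepsilon$ and on the part of $\mathcal B$ in $(-\pi,0)\cup(\pi,2\pi)$. Both $U_1$ and $U_2$ tend to zero at $\tau=0$. Harnack's inequality then gives $Z\to1$ locally uniformly in the cut plane. As $|Z|\le1$, also $Z\to1$ in $L^2$ on a real period of $\zeta$.

The product $Z(\zeta)X(\zeta)\overline{X(\pi-\zeta)}$ extends to a bounded analytic function that vanishes at $i\infty$. Its integral over $(-\pi,2\pi)$ is therefore zero. By Eqs.~(\ref{odd}) and (\ref{rel}) this reads
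\[
\int_\varepsilon^{\pi-\varepsilon}Z(|X|^2-X\bar Y)\,d\zeta
+\int_{(0,\pi)\setminus\mathcal B}\big[Z(\zeta+\pi)(Y-X)\bar Y+Z(\zeta-\pi)Y\bar X\big]d\zeta\simeq0 .
\]
Equation~(\ref{Z}) and the Schwarz inequality give $\int_0^\pi Z|X|^2\le C$. By Eqs.~(\ref{rel}) and (\ref{Z}), $ZX$ is then bounded in $L^2$ on a whole period.

Let $X_\infty$ be a weak limit of $ZX$. It contains only positive frequencies. The function $Z(\zeta)Z(-\pi-\zeta)[X(\zeta)+X(-\pi-\zeta)]$ is bounded in $L^2$ and tends to zero in measure, so its weak limit $X_\infty(\zeta)+X_\infty(-\pi-\zeta)$ vanishes. The second term contains only negative frequencies, and hence $X_\infty=0$. Thus $ZX\to0$ on each line $\mathrm{Im}\,\zeta=y_0$, where $Z\to1$. This proves (iv).

For $s\le\ell$ not divisible by 3, the $s$th Fourier coefficient of $X$ has modulus $\sqrt3|c_s|/\Lambda$. By (iv), $|c_s|\le o(\Lambda)e^{\nu sy_0}$ uniformly in these $s$. For the other $s$ we have $h_s=0$. Taking $y_0$ small and using $|h_s|\le Ce^{-cs}$, we see that the sum in Eq.~(\ref{split}) is $o(\Lambda)$. This establishes Eq.~(\ref{goal}).

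Finally, we prove (i). By Eq.~(\ref{N}) the number of regular levels up to $K$ is
\[
N_{\rm reg}(K)=\frac{K^2}{4\pi}\int_a^1\sqrt{1-b^2}\,db+o(K^2),
\]
and the first property fails for a fraction that tends to zero with $\delta$. The integral equals $\int_a^1r\arccos(a/r)dr$, which is the area of the billiard times the regular fraction of its phase space.

Define $\mathcal K$, homogeneous of degree one, by $\mathcal K(m,kS(m/k)/\pi)=k$. Along any straight line $(m(s),n(s))$, implicit differentiation gives for $k=\mathcal K(m,n)$
\begin{equation}
\ddot k=-\frac{\pi^2\omega^2k}{(k^2-m^2)^2},\qquad\omega=m\dot n-n\dot m=\text{const}. \label{hess}
\end{equation}
The levels are $\mathcal K(m,n-1/4)+O(1/k)$, and at fixed $n$ the second derivative in $m$ is of order $1/k$. By van der Corput's estimate, the levels with the first property are equidistributed modulo $\pi/a$. So the second property fails for a fraction $O(\delta)$ of them. For the third we need that close pairs of Bessel zeros are rare.

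(v) \emph{For each $\delta$ there is $C_1$ such that, among the levels with $a+\delta\le m/k\le1-\delta$ and $K/2\le k\le4K$, only $O(K^{2-1/30})$ pairs of distinct levels satisfy $|k-k'|\le K^{-C_1}$.}

Granting this, take $C_0>C_1+3$. Consider the levels with $K^{1/2}<k\le K$ that have the first property. After $o(K^2)$ of them are removed, their windows are disjoint. Each contains an eigenvalue, as shown above. We count the surplus with the level-velocity argument of Hassell and Gomes \cite{hassell,gomes}.

Except at countably many depths, Hadamard's formula gives $-dE_j/dt=\int(\partial_y\phi_j)^2dx$, where the integral is over the bottom of the stem and $\phi_j$ is the normalized eigenfunction. Call $E_j$ slow if this velocity is at most 1, and fast otherwise. There are $O(K^2)$ relevant branches $E_j(t)$, and they are monotone. While it is fast, a branch stays in a window for a set of depths of measure at most the width of the window. The total width of the windows tends to zero. Hence the number of fast eigenvalues in windows, integrated over $\mathcal T$, is $o(K^2)$.

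In the stem a slow eigenfunction is $\sum b_pe_p(x)\sin[\mu_p(y+t)]/\mu_p$ with $\sum b_p^2\le1$. It follows that $\partial_y\phi_j$ is bounded in $L^2$ on $y<-y_0$ for each $y_0>0$. For closed channels with $|\mu_p|>1$ one uses here the normalization of $\phi_j$ and the boundedness of $|\mu_p|e^{-|\mu_p|y_0}$. The semiclassical measures of slow eigenfunctions thus vanish on the nonhorizontal directions inside the stem.

We use two standard facts \cite{gerard}. Semiclassical measures are invariant along trajectories with transversal reflections at smooth boundary points. The mean over all eigenfunctions of an observable supported in the interior tends to its Liouville average. By the first fact, the measures of slow eigenfunctions vanish on an open subset of full measure of the chaotic region. Apply the second to symbols between 0 and 1 that exhaust this subset. It shows that the fast eigenvalues make up at least the chaotic fraction of the spectrum. So at most $N_{\rm reg}(K)+o(K^2)$ eigenvalues below $K^2+1$ are slow.

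By dominated convergence, the number of windows with two or more eigenvalues, integrated over $\mathcal T$, is at most $[c_\delta+o(1)]K^2$, where $c_\delta\to0$ with $\delta$. Markov's inequality gives (i).

Statement (v) follows from the determinant method of Bombieri and Pila \cite{bombieri}, which we combine with Weierstrass division as Binyamini and Novikov do \cite{binyamini}. Fix $m$ and count the integer triples $(n,m',n')$ of close pairs. By Eq.~(\ref{N}) any two entries determine the third. After division by $m$, a triple lies within $O(K^{-C_1})$ of the surface
\[
\mathbf p_m(x,y)=\big(\mathcal N(m,my)/m,\ x,\ \mathcal N(mx,my)/m\big),\qquad x=m'/m,\quad y=k/m.
\]
The parameters range over a fixed compact set. On a complex neighborhood of it, $\mathbf p_m$ converges uniformly to $\mathbf p=(yS(1/y)/\pi,\,x,\,yS(x/y)/\pi)$. No nonzero polynomial vanishes identically on $\mathbf p$, because $S$ is transcendental and the first entry is a nonconstant function of $y$ alone. We cover the parameters by $O(\varrho^{-2})$ squares of side $\varrho=K^{-1/30}$ and work in one square.

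Evaluate the $R$ monomials of degree at most $d$ in three variables at $R$ triples, where $R\sim d^3/6$. The determinant is an integer. Taylor expansion in $(x,y)$ bounds it by $CK^{dR}(\varrho^{cR^{3/2}}+K^{-C_1})$, with $c$ independent of $d$. It therefore vanishes if $d$, then $C_1$, then $K$ are large. So the scaled triples lie on a surface $\Pi=0$ of degree at most $d$. We normalize the largest coefficient of $\Pi$ to 1.

The functions $\Pi\circ\mathbf p_m$ approach a compact family of nonzero analytic functions. Weierstrass division by them therefore holds with uniform constants. That is, after a linear change of parameters, each monomial in $\mathbf p_m$ equals $\sum_{i<i_0}y^ig_i(x)+g\,\Pi\circ\mathbf p_m$ on a polydisk of fixed size about the square. Here $i_0$ is fixed, and $g_i$ and $g$ are bounded and analytic. At our points the last term is $O(K^{-C_1})$. The rest has at most $i_0$ Taylor monomials of each degree.

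Now form the determinant of the $R'\sim d'^2/2$ monomials of degree at most $d'$ in any two entries of the triples. It is bounded by $CK^{d'R'}(\varrho^{cR'^2/i_0}+K^{-C_1})$ and vanishes for large $d'$ and $C_1$. Each of the three coordinate projections of the triples thus lies on a plane curve of degree at most $d'$. An absolutely irreducible curve of bounded degree that is not a line has $O(K^{2/3})$ integer points of size $O(K)$, uniformly in its coefficients \cite{bombieri}. The remaining triples project to lines in all three planes, and so lie on boundedly many lines in space. We claim that each such line carries fewer than $K\varrho^3$ triples. Summation over the squares and over $m$ then gives $O(K^2\varrho)$, which is (v).

Suppose that a line carries at least $K\varrho^3$ triples. Its primitive integer direction has length $O(\varrho^{-2})$. Parametrize the scaled line $(z_1,z_2,z_3)$ by arc length, and put $k_1=\mathcal K(1,z_1)$ and $k_2=\mathcal K(z_2,z_3)$. We have $k_1-k_2=O(1/K)$ at nine points that are at least $c\varrho^3$ apart and lie in an interval of length $O(\varrho)$. The polynomial interpolating these values has coefficients $O(K^{-1}\varrho^{-24})=O(\varrho^6)$. Subtracting it and applying Rolle's theorem, we find that $k_1-k_2$ and its first five derivatives are $O(\varrho^4)$ on the interval.

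It follows that $|\dot z_1|\ge c$. Otherwise $\dot k_2$ and $\ddot k_2$ would both be small, and by Eq.~(\ref{hess}) so would $(\dot z_2,\dot z_3)$. Comparison of Eq.~(\ref{hess}) for $k_1$ and $k_2$ now yields
\[
\lambda(k_1^2-1)=k_1^2-z_2^2+O(\varrho^4),\qquad\lambda=|\omega_2/\omega_1|,
\]
together with three derivatives. A direct calculation gives $d^3(k_1^2)/dz_1^3=8\pi^3k_1^2(k_1^2-1)^{-7/2}>0$. The third derivative of the relation therefore gives $\lambda=1+O(\varrho^4)$, and the first then gives $\dot z_2=O(\varrho^4)$. The corresponding entry of the integer direction is $O(\varrho^2)$ and must vanish.

So $m'$ is constant on the line. It differs from $m$, because the zeros of one Bessel function are well separated. By Eq.~(\ref{N}), $\partial_l\partial_k\ln\partial_k\mathcal N=2lk(k^2-l^2)^{-2}[1+o(1)]$. Hence the curve $k\mapsto(\mathcal N(m,k),\mathcal N(m',k))$ has curvature at least $cK^{-2}$. It cannot pass within $O(K^{-C_1})$ of three collinear integer points if $C_1>2$. This contradiction proves (v) and completes the proof of (I) and (II).

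In summary, the tunneling shifts of almost all regular levels of the mushroom billiard follow a Cauchy law when the depth of the stem is varied. One complex number, $D+iW$, fixes both its center and its width, and also the resonance of the open billiard. This number is determined at the reentrant corner alone, since the waves stored in the hat do not contribute at leading order. The result has limits. It provides no rate of convergence, and it says nothing about a prescribed family of density zero, such as that of fixed $n$. The proof also uses the rectangular stem, so Eq.~(\ref{DW}) is not a prediction for the triangular stem of Ref.~\cite{dietz}. The law does display the two features reported there, a preferred direction and a growth toward the critical caustic. It could be tested in a resonator with an adjustable stem like that of Ref.~\cite{baecker}, where the median shift should approach $-DA^2$.

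\end{document}
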